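\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\U}{{\rm U}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\be}{\beta}
\newcommand{\qin}{q^{-1}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf Braid symmetries of the twisted quantum\\
orthogonal algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Molev and Ragoucy
that the braid group $B_N$ acts by automorphisms on the twisted
quantized enveloping algebra $\U'_q(\oa_N)$. A single identity for the
product of two $q$-commutators shows that all the defining relations
are preserved. The braid relations then follow by moving brackets.
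The proof uses only the defining relations of the algebra.
\end{abstract}

\section{Introduction}\label{sec:int}

In an associative algebra over $\CC(q)$ consider the normalized
$q$-commutator
\begin{equation}\label{star}
a*b=\frac{q\,ab-ba}{q-\qin}.
\end{equation}
The deformation $\U'_q(\oa_3)$ of the enveloping algebra of $\oa_3$
has three generators and three relations,
\[
x*y=z,\qquad y*z=x,\qquad z*x=y.
\]
Eliminating $z$ leaves the relations $y*(x*y)=x$ and $(x*y)*x=y$, which
turn out to be symmetric in $x$ and $y$. By the cyclic symmetry, any two
of the three generators satisfy the same relations. Hence $x\mapsto x*y$,
$y\mapsto y$ is an automorphism. This is the simplest instance of the
symmetries considered below.

The algebras $\U'_q(\oa_N)$ for general $N$ go back to Gavrilik and
Klimyk~\cite{gk} and to Nelson and Regge~\cite{nr:qg}, and
Noumi~\cite{n} realized them as subalgebras of $\U_q(\gl_N)$.
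Automorphisms of these algebras were found in \cite{nr:gg}, while
Dubrovin~\cite{d} and Bondal~\cite{b} described a braid group action on
their classical limit, the Poisson algebra of Stokes matrices.
Molev and Ragoucy~\cite[Theorem~2.1]{mr} proved that the braid group $B_N$
acts on $\U'_q(\oa_N)$ itself. An equivalent action was found
independently by Chekhov~\cite{ch}.

The proof in \cite{mr} uses two presentations of the algebra: one by
$N-1$ generators and Serre type relations, and one by $N(N-1)/2$
generators and six families of quadratic relations. The images of the
generators are examined pair by pair. One case of the braid relations is
then reduced to a calculation in the second presentation, and the others
are left as similar. Kolb and Pellegrini~\cite{kp} extended the action to
other coideal subalgebras, relying on \cite{mr} in the split simply laced
case and on computer algebra otherwise. Conceptual constructions were
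later given by Lu and Wang~\cite{lw}, through reflection functors for
Hall algebras, and by Wang and Zhang~\cite{wz}, through quasi
$K$-matrices and Lusztig's automorphisms; see also \cite{wz:mod,z}.
These constructions are much more general, but each rests on a
substantial theory.

In this paper we prove the theorem of \cite{mr} directly from the Serre
type relations. The $i$-th generator of $B_N$ replaces the two neighbors
of the $i$-th generator $x$ of the algebra by their $q$-commutators with
$x$, up to signs. We observe that the effect of this substitution on a
word containing at most two neighbors is that of a linear operator,
built from left and right multiplication by $x$. Each defining relation
is therefore sent to its own image under a linear operator, that is, to
zero. The one calculation needed for this is Lemma~\ref{lem:prod}.
We use no second presentation, basis theorem, representation or
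embedding into $\U_q(\gl_N)$.

The idea of expressing such an automorphism through left and right
multiplications is taken from Terwilliger~\cite{t}. He wrote the Lusztig
automorphism of the $q$-Onsager algebra, due to Baseilhac and
Kolb~\cite{bk}, as an infinite series of such operators and proved that
the series is multiplicative. Up to normalization, our operator $\Phi_x$
is the sum of the first two terms of his series for the inverse
automorphism. It also occurs in \cite{kp} as the formula for the Cartan
integer $-2$, and related formulas for the images of divided powers are
given in \cite{wz:mod}. The proof of Lemma~\ref{lem:prod} is a variant of
the calculation used in \cite{mr} to show that the images of the two
neighbors commute. The rules \eqref{assoc} for moving brackets are
standard; see e.g.\ \cite[Section~2.1]{cfpr}. Our contribution is to
notice that these few ingredients give the whole theorem.

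\section{Braid group action}\label{sec:bga}

Let $q$ be an indeterminate and put $\delta=q-\qin$ and $[2]=q+\qin$.
The {\it twisted quantized enveloping algebra\/} $\U'_q(\oa_N)$ is the
unital associative algebra over $\CC(q)$ with generators
$s_1,\dots,s_{N-1}$ and defining relations
\begin{alignat}{2}
s_k^2s_l-[2]\,s_ks_ls_k+s_ls_k^2&=-\qin\delta^2s_l,
\qquad&&|k-l|=1,\label{serre}\\
s_ks_l&=s_ls_k,&&|k-l|>1.\label{comm}
\end{alignat}
This is the definition of \cite{gk}, in the normalization used for
\cite[Theorem~2.1]{mr}. Its equivalence with the $R$-matrix definition
is shown in \cite{ik,n}; it plays no role in our proof. To define an
action of the {\it braid group\/} $B_N$ means to give automorphisms
$\be_1,\dots,\be_{N-1}$ such that
\[
\be_i\be_j=\be_j\be_i\quad\text{if}\quad|i-j|>1,\qquad\qquad
\be_i\be_j\be_i=\be_j\be_i\be_j\quad\text{if}\quad|i-j|=1.
\]

The maps $y\mapsto x*y$ and $y\mapsto y*x$ defined by \eqref{star} are
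linear combinations of left and right multiplication by $x$.
If $xz=zx$, they therefore commute with left and right multiplication by
$z$. In particular,
\begin{equation}\label{assoc}
(x*y)*z=x*(y*z),\qquad (y*x)*z=(y*z)*x\qquad\text{if}\quad xz=zx.
\end{equation}
Thus $x*y*x$ needs no brackets. Explicitly,
\begin{equation}\label{xyx}
x*y*x=-q\,\delta^{-2}\big(x^2y-[2]\,xyx+yx^2\big),
\end{equation}
so that \eqref{serre} says precisely that
\begin{equation}\label{serrestar}
s_k*s_l*s_k=s_l,\qquad |k-l|=1.
\end{equation}

For an element $x$ of the algebra define a linear operator $\Phi_x$ by
\[
\Phi_x(w)=w+\frac{x^2w-(1+q^2)\,xwx+q^2\,wx^2}{[2]\,\delta^2}.
\]
Note that $\Phi_x(w)=w$ whenever $w$ commutes with $x$.

\begin{lem}\label{lem:prod}
If $x*u*x=u$ and $x*v*x=v$, then $(u*x)(v*x)=\Phi_x(uv)$.
\end{lem}

\begin{proof}
Multiply the first assumption by $v$ on the right and the second by $u$
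on the left. By \eqref{xyx} we get
\begin{align*}
[2]\,xuxv&=x^2uv+ux^2v+\qin\delta^2\,uv,\\
[2]\,uxvx&=uvx^2+ux^2v+\qin\delta^2\,uv.
\end{align*}
Substitute these into
\[
[2]\,\delta^2\,(u*x)(v*x)
=[2]\,\big(xuxv+q^2\,uxvx-q\,ux^2v-q\,xuvx\big).
\]
Since $q\,[2]=1+q^2$, the terms with $ux^2v$ cancel, and what remains is
$[2]\,\delta^2\,\Phi_x(uv)$.
\end{proof}

We can now prove \cite[Theorem~2.1]{mr}. Here and below, formulas
involving $s_0$ or $s_N$ are to be omitted.

\begin{thm}\label{thm:braid}
The group $B_N$ acts on $\U'_q(\oa_N)$ by automorphisms
$\be_1,\dots,\be_{N-1}$ such that
\[
\be_i(s_{i+1})=\frac{q\,s_{i+1}s_i-s_is_{i+1}}{q-\qin},\qquad
\be_i(s_{i-1})=\frac{s_is_{i-1}-q\,s_{i-1}s_i}{q-\qin},\qquad
\be_i(s_i)=-s_i,
\]
and $\be_i(s_k)=s_k$ for $|k-i|>1$.
\end{thm}

\begin{proof}
Fix $i$ and put $x=s_i$. Call $s_{i-1}$ and $s_{i+1}$ the
{\it neighbors\/}; all other generators commute with $x$. We first show
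that the substitution
\[
\tau_i:\ s_{i\pm1}\mapsto s_{i\pm1}*x,\qquad
s_k\mapsto s_k\quad\text{if}\quad k\ne i\pm1,
\]
respects the defining relations. For a word $w$ in the generators, let
$d(w)$ be the number of occurrences of neighbors in $w$, and let
$w'\in\U'_q(\oa_N)$ be the result of the substitution. We claim that in
$\U'_q(\oa_N)$
\begin{equation}\label{words}
w'=\begin{cases}
w*x&\text{if}\quad d(w)=1,\\
\Phi_x(w)&\text{if}\quad d(w)=0\ \text{ or }\ d(w)=2.
\end{cases}
\end{equation}
If $d(w)=0$, then $w$ commutes with $x$ and $w'=w=\Phi_x(w)$.
If $d(w)=1$, then $w=a\,s_{i\pm1}\,b$, where $a$ and $b$ commute with $x$.
Hence
\begin{equation}\label{degone}
w'=a\,(s_{i\pm1}*x)\,b=w*x\qquad\text{and}\qquad
x*w*x=a\,(x*s_{i\pm1}*x)\,b=w,
\end{equation}
the last equality by \eqref{serrestar}. If $d(w)=2$, cut the word as
$w=uv$ with $d(u)=d(v)=1$. Then $w'=(u*x)(v*x)=\Phi_x(w)$ by
\eqref{degone} and Lemma~\ref{lem:prod}. This proves \eqref{words}.

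All words of any one defining relation fall under the same case of
\eqref{words}. Indeed, the two words in \eqref{comm} have the same value
$d\leqslant2$. In \eqref{serre} at most one of $s_k,s_l$ is a neighbor.
If $s_l$ is a neighbor, then all the words have $d=1$; otherwise they all
have $d=0$ or $d=2$. So the substitution amounts to applying one linear
operator to both sides of the relation, and the relation stays true.
Thus $\tau_i$ is an endomorphism of $\U'_q(\oa_N)$.

The defining relations are unchanged when all words are read backwards,
so there is an anti-automorphism $\iota$ fixing every $s_k$.
The endomorphism $\iota\,\tau_i\,\iota$ takes $s_{i\pm1}$ to
$x*s_{i\pm1}$ and fixes the other generators. By \eqref{serrestar} it is
a two-sided inverse of $\tau_i$. The relations are also preserved by
changing the sign of any generator. Hence $\be_i=\tau_i\,\varepsilon_i$
is an automorphism, where $\varepsilon_i$ changes the signs of $s_{i-1}$
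and $s_i$. It acts on the generators as stated in the theorem, the first
two formulas being
\[
\be_i(s_k)=(k-i)\,s_k*s_i,\qquad |k-i|=1.
\]

It remains to check the braid relations on each generator $s_k$. They
are symmetric in $i$ and $j$, so we may interchange these indices.
Suppose that $|i-j|>1$. If $|k-j|>1$, then $\be_j$ fixes $s_k$ and $s_i$,
so both $\be_i\be_j$ and $\be_j\be_i$ take $s_k$ to $\be_i(s_k)$. The case
$|k-i|>1$ is symmetric. Otherwise $\{i,j\}=\{k-1,k+1\}$ and
\[
\be_i\be_j(s_k)=-(s_k*s_i)*s_j=-(s_k*s_j)*s_i=\be_j\be_i(s_k)
\]
by \eqref{assoc}.

Now suppose that $|i-j|=1$. By \eqref{serrestar},
\begin{equation}\label{shift}
\be_i\be_j(s_i)=(i-j)\,\be_i(s_i*s_j)=s_i*s_j*s_i=s_j.
\end{equation}
Therefore $\be_i\be_j\be_i$ and $\be_j\be_i\be_j$ both take $s_i$ to
$-s_j$, which settles $k=i$ and, by symmetry, $k=j$. Both fix $s_k$ if
$|k-i|>1$ and $|k-j|>1$. Up to symmetry, the only case left is
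$k-i=i-j=e$ with $e=\pm1$. Then $\be_j$ fixes $s_k$, so that
$\be_i\be_j(s_k)=e\,s_k*s_i$. Together with \eqref{shift} this gives
\begin{align*}
\be_i\be_j\be_i(s_k)&=e\,\be_i\be_j(s_k*s_i)=(s_k*s_i)*s_j,\\
\be_j\be_i\be_j(s_k)&=e\,\be_j(s_k*s_i)=s_k*(s_i*s_j).
\end{align*}
These are equal by \eqref{assoc}, since $s_k$ and $s_j$ commute.
\end{proof}

The formulas of \cite[Corollary~2.2]{mr} for the Nelson--Regge generators
follow from the same rules. These generators are
\[
s_{lk}=s_{l-1}*s_{l-2}*\dots*s_k,\qquad N\geqslant l>k\geqslant1.
\]
By \eqref{assoc} and \eqref{comm} the brackets may be placed arbitrarily,
so that $s_{lk}=s_{lj}*s_{jk}$ for $l>j>k$.

\begin{cor}\label{cor:nr}
For $k\leqslant i-1$ and $l\geqslant i+2$ we have
\begin{alignat*}{2}
\be_i(s_{ik})&=q\,s_{i+1,k}-q\,s_{i+1,i}\,s_{ik},\qquad&
\be_i(s_{i+1,k})&=s_{ik},\\
\be_i(s_{li})&=\qin s_{l,i+1}-s_{li}\,s_{i+1,i},&
\be_i(s_{l,i+1})&=s_{li}.
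\end{alignat*}
Moreover, $\be_i(s_{i+1,i})=-s_{i+1,i}$, and $\be_i$ fixes the other
Nelson--Regge generators.
\end{cor}

\begin{proof}
Put $x=s_i$, $u=s_{ik}$ and $v=s_{l,i+1}$. The elements $u$ and $v$ are
combinations of words which do not contain $x$ and whose only neighbor is
a single $s_{i-1}$, respectively $s_{i+1}$. By \eqref{degone},
\[
x*u*x=u,\qquad x*v*x=v,\qquad\be_i(u)=-u*x,\qquad\be_i(v)=v*x=s_{li}.
\]
Hence $\be_i$ takes $s_{i+1,k}=x*u$ to $u$, and $s_{li}=v*x$ to
$-s_{li}*x$. The identity $ab=a*b+\qin\,b*a$, applied to the products
$xu$ and $s_{li}\,x$, brings $-u*x$ and $-s_{li}*x$ to the stated form.
Next, $s_{lk}=v*s_{i+1,k}$ is taken to $s_{li}*s_{ik}=s_{lk}$. Apart from
$s_{i+1,i}=x$, the remaining elements involve only generators fixed
by $\be_i$.
\end{proof}

\begin{remark}\label{rem:gen}
We have divided only by $q$ and $q\pm\qin$. So the proof applies to the
algebra defined by \eqref{serre} and \eqref{comm} over any commutative
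ring in which these elements are invertible. In particular, $q$ may be
any nonzero complex number with $q^4\ne1$.

The generators may also be indexed by the vertices of any simple graph
without triangles, with \eqref{serre} imposed for adjacent vertices and
\eqref{comm} for the other pairs. With the signs omitted, the same proof
shows that the $\tau_i$ define an action of the Artin group of the graph.
For Dynkin diagrams of types $A$, $D$ and $E$ this is the action
of~\cite{kp}.
\end{remark}

\end{document}
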